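\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dual Connections and the Shape of State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the compact convex sets that carry the dually flat, monotone structure of information geometry. We require the potential of the metric to be continuous and, like an entropy, to vanish on pure states. We prove that such a structure exists if and only if the set is the state space of a Euclidean Jordan algebra, that is, if it is built from classical probability, from real, complex or quaternionic quantum mechanics, from balls and from one exceptional space. Except on balls, the potential is a multiple of the von Neumann entropy. The same sets are characterized by Holevo's bound together with its counterpart for preparations. No symmetry, spectral property, smoothness or finite dimensionality is assumed. This establishes a precise form of a conjecture of Harremo\"es.
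\end{abstract}

\section{Introduction}

The geometry of a family of probability distributions is described by the Fisher metric and by the mixture and exponential connections. Two properties account for most of its uses. The first is that the connections are flat and dual to each other with respect to the metric, which produces the relative entropy, the Pythagorean relation and the projection theorems of \citet{Amari85}. The second is that the metric is reduced by Markov morphisms. By the theorem of \citet{Chentsov82}, this property determines the metric up to a factor.

Much subsequent work carried this structure to other state spaces. \citet{PistoneSempi95} made the densities on an arbitrary sample space into a Banach manifold. \citet{Grasselli10} studied the duality of the mixture and exponential transports on that manifold, and asked for the associated divergence and for an analogue of Chentsov's theorem. Uniqueness theorems for infinite sample spaces were later obtained by \citet{AJLS15}, \citet{BBM16} and \citet{Le17}. For density matrices, \citet{Petz96} found that there are many monotone metrics, and \citet{CDG25} have unified his classification with Chentsov's over finite--dimensional $C^*$--algebras. Uniqueness returns when both properties are imposed: \citet{GrasselliStreater01} showed that duality of the mixture and exponential connections selects the Bogoliubov--Kubo--Mori metric, which is the Hessian of the negative von Neumann entropy.

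In all these results the state space is given in advance. Yet mixtures, Markov morphisms and dual connections make sense on any convex set, and one can ask on which convex sets information geometry exists at all. The same question arises in the study of entropy in general probabilistic theories, where the familiar properties of the von Neumann entropy are known to fail in examples (see \citet{Barnum10}, \citet{ShortWehner10} and \citet{KNI10}). The closest earlier work is that of \citet{Harremoes17,Harremoes18}. He related sufficiency and monotonicity of Bregman divergences on convex sets to spectral decompositions, studied sets of rank two, and conjectured that under some regularity conditions such requirements lead to Jordan algebras. The characterizations of Jordan state spaces known to us begin from structural hypotheses. They assume homogeneity and self--duality in the Koecher--Vinberg theorem (see \citet{FK94}), conditions on faces and their projections in \citet{AlfsenShultz03}, and spectrality together with transitivity on frames in \citet{BMU14} and \citet{BarnumHilgert19}.

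We show that no hypothesis of this kind is needed. Suppose that a compact convex set carries a monotone metric for which the mixture connection has a flat dual, and that the potential of this metric is continuous and vanishes on pure states. Then the set is the state space of a Euclidean Jordan algebra. Unless it is a ball, the metric is a multiple of the Bogoliubov--Kubo--Mori metric and the divergence is a multiple of the relative entropy. Thus the two properties above determine the state space as well as the metric. The condition on pure states cannot be omitted, as Remark \ref{rem:width} shows.

Section 2 collects the background. In Section 3 we state the theorem and reduce its hypotheses to two inequalities comparing the state space with a classical bit. Section 4 studies the segments along which both become equalities. In Section 5 we find a state through which such a segment passes from every pure state, and obtain from it a scalar product. Section 6 proves self--duality and a spectral theorem, and Section 7 extracts the Jordan product from the cubic term of the potential. The converse is proved in Section 8. None of the results on convex sets quoted above is used in the proofs.

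\section{State Spaces and Jordan Algebras}

A {\em state space} is a compact convex set $K$, with at least two points, in a Hausdorff locally convex space. Its extreme points are the {\em pure states}. A {\em Markov morphism} is a continuous affine map between state spaces. The {\em bit} is the interval $[0,1]$, and an {\em effect} is a Markov morphism $f:K\to[0,1]$.

A segment $[a,b]\subset K$ is a {\em diameter}, with effect $f$, if $f(a)=1$ and $f(b)=0$. In other words, its endpoints can be distinguished without error. Diameters exist, as one sees by rescaling any nonconstant continuous affine function.

When $K$ has finite dimension we write $K^\circ$ and $\partial K$ for its relative interior and boundary. We then regard $K$ as the base $\{x\in V_+:\tr x=1\}$ of a closed cone $V_+$ in the vector space $V$ that it spans, where $\tr$ is a linear functional. Affine maps on $K$ extend linearly to $V$, and the tangent space to $K^\circ$ is $V_0=\ker\tr$.

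A {\em Euclidean Jordan algebra} is a finite--dimensional real vector space with a commutative bilinear product, a unit $\one$ and a scalar product, such that
\[
x^2\circ(x\circ y)=x\circ(x^2\circ y),\qquad \ip{x\circ y}{z}=\ip{y}{x\circ z}.
\]
The following facts are standard, and we refer to \citet[Chapters II, III and V]{FK94} for the theory. Every element can be written as $x=\sum t_ic_i$, where the $c_i$ are orthogonal primitive idempotents with sum $\one$. This defines the eigenvalues $t_i$, functions of $x$, and $\tr x=\sum t_i$. We may take $\ip xy=\tr(x\circ y)$, and then the cone of squares is self--dual. The state space of the algebra consists of the squares of unit trace, and its pure states are the primitive idempotents. The {\em von Neumann entropy} is
\[
S_{\rm vN}(x)=-\tr\eta(x),\qquad \eta(t)=t\log t .
\]
On the open cone, the gradient of $\tr\eta(x)$ is $\log x+\one$. The operator $U_ay=2a\circ(a\circ y)-a^2\circ y$ is symmetric and satisfies $U_a^2=U_{a^2}$ and $U_aa^{-2}=\one$ for invertible $a$, in which case it also preserves invertibility. The derivative of $x\mapsto x^{-1}$ is $-U_{x^{-1}}$.

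By the classification of \citet{JvNW34}, every such algebra is a direct sum of Hermitian matrix algebras over $\mathbb R$, $\mathbb C$ or $\mathbb H$, spin factors, and copies of the $3\times3$ Hermitian octonionic matrices. The algebra $\mathbb R^n$ gives the probability simplex. The bit and the spin factors give the Euclidean balls of all dimensions.

\section{Monotone Metrics and Dual Connections}

Suppose for the moment that $K$ has finite dimension, and let $g$ be a Riemannian metric on $K^\circ$. The mixture connection $\nabla^{(-1)}$ is the flat connection given by the affine structure. Its dual $\nabla^{(1)}$ is defined by
\[
X\,g(Y,Z)=g(\nabla^{(-1)}_XY,Z)+g(Y,\nabla^{(1)}_XZ).
\]
The dual has no curvature, and it has no torsion exactly when $g$ is the Hessian of a function $F$ (see \citet[Chapter 3]{AmariNagaoka00}). The divergence of this dually flat structure is
\begin{equation}\label{bregman}
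D(\rho,\sigma)=F(\rho)-F(\sigma)-dF_\sigma(\rho-\sigma).
\end{equation}
A morphism $T$ preserving $K^\circ$ reduces the metric, $T^*g\le g$, exactly when $F-F\circ T$ is convex. Every morphism is a limit of ones preserving $K^\circ$, so if $F$ is continuous on $K$ we are led to the following definition. It involves no derivatives and applies to any state space.

\begin{definition}
A {\em monotone potential} on $K$ is a continuous function $F:K\to\mathbb R$, not identically zero, such that
\begin{enumerate}
\item[(P1)] $F-F\circ T$ is convex for every Markov morphism $T:K\to K$;
\item[(P2)] $F$ vanishes on pure states.
\end{enumerate}
\end{definition}

Condition (P1) is a data processing inequality. Given a function $S$ on $K$, the {\em Holevo information} of states $\rho_i$ with probabilities $p_i$ is
\[
S\Big(\sum p_i\rho_i\Big)-\sum p_iS(\rho_i),
\]
and (P1) says that $T$ does not increase this quantity for $S=-F$. On the bit we use the Shannon entropy $-h_0$, where $h_0(t)=\eta(t)+\eta(1-t)$. The statement that effects do not increase the Holevo information is then the bound of \citet{Holevo73} for measurements with two outcomes.

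\begin{theorem}
For a state space $K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ carries a monotone potential $F$.
\item[(ii)] There is a continuous function $S$ on $K$, vanishing on pure states, such that no Markov morphism from $K$ to the bit, or from the bit to $K$, increases the Holevo information.
\item[(iii)] $K$ is affinely homeomorphic to the state space of a Euclidean Jordan algebra.
\end{enumerate}
The function in (ii) is necessarily $S_{\rm vN}$. Unless $K$ is affinely equivalent to a ball, the function in (i) is a positive multiple of $-S_{\rm vN}$.
\end{theorem}

In the last case \eqref{bregman} is a multiple of the relative entropy $\ip{\rho}{\log\rho-\log\sigma}$.

\begin{remark}\label{rem:width}
Some condition such as (P2) is necessary, even for strictly convex sets. Let $K\subset\mathbb R^n$ be a body of constant width, so that $K-K$ is a ball. The linear part of any morphism $T:K\to K$ maps $K-K$ into itself and is therefore a Euclidean contraction. Hence $F(x)=|x|^2$ satisfies (P1), although $K$ may be a Reuleaux triangle.

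On the other hand, (P2) is only a normalization if $K$ has finite dimension and its automorphisms act transitively on pure states. Indeed, (P1) makes $F-F\circ T$ affine for each automorphism $T$. Averaging over the automorphism group therefore changes $F$ by an affine function and makes it constant on pure states.
\end{remark}

We treat (i) and (ii) together by comparing $K$ with the bit.

\begin{proposition}\label{prop:AB}
Assume (i), or assume (ii) and put $F=-S$. There is a continuous function $h\not\equiv0$ on $[0,1]$, with $h(0)=h(1)=0$, such that
\begin{enumerate}
\item[(A)] $F-h\circ f$ is convex on $K$ for every effect $f$;
\item[(B)] $h-F\circ\gamma$ is convex on $[0,1]$ for every affine $\gamma:[0,1]\to K$.
\end{enumerate}
In case (ii) we can take $h=h_0$.
\end{proposition}

\begin{proof}
Statement (ii) is (A) and (B) for $h_0$. In case (i), fix a diameter $[a,b]$ with effect $f_0$, and put
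\[
\gamma_0(t)=ta+(1-t)b,\qquad h(t)=F(\gamma_0(t))-tF(a)-(1-t)F(b).
\]
Applying (P1) to $\gamma_0\circ f$ gives (A). Applying it to $\gamma\circ f_0$ and restricting to $[a,b]$ gives (B). If $h$ vanished, (A) and (B) would make $F$ affine, hence zero by (P2) and the Krein--Milman theorem.
\end{proof}

Until the end of Section 7 we assume only that $F$ is continuous and satisfies (A), (B) and (P2). Constant maps in (A) and (B) show that $F$ and $h$ are convex, and so $F\le0$. If $[a,b]$ is any diameter, (A) and (B) show that $F(ta+(1-t)b)-h(t)$ is both convex and concave in $t$. Therefore
\begin{equation}\label{chain}
F(ta+(1-t)b)=h(t)+tF(a)+(1-t)F(b).
\end{equation}

\begin{proposition}\label{prop:h}
The function $h$ satisfies $h(t)=h(1-t)$. It is of class $C^2$ on $(0,1)$, and $\varphi=h''$ is bounded below by a positive constant.
\end{proposition}

\begin{proof}
Let $T:[0,1]\to[0,1]$ be affine and take a diameter with effect $f_0$. Apply (A) to $T\circ f_0$, restrict to the diameter and use \eqref{chain}. It follows that $h-h\circ T$ is convex. For $T(t)=1-t$ this function is also concave, which gives the symmetry.

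For $T(t)=rt$, divide by $1-r$ and let $r\uparrow1$. We obtain $(th')''\ge0$ in the sense of distributions, that is, $(t^2h'')'\ge0$. Thus $h''$ is a function $\varphi\ge0$ with $t^2\varphi(t)$ nondecreasing, and by symmetry $(1-t)^2\varphi(t)$ is nonincreasing. So $\varphi$ has no jumps, and if it vanished at one point it would vanish everywhere. Finally, $\varphi(t)\ge\varphi(1/2)/4$ for $t\ge1/2$, and by symmetry for all $t$.
\end{proof}

\begin{proposition}\label{prop:finite}
The set $K$ has finite dimension. The function $F$ is strictly convex on $K$ and differentiable on $K^\circ$.
\end{proposition}

\begin{proof}
The compact set $K-K$ is the closed unit ball of a norm $\|\cdot\|$ on its span. By the Hahn--Banach theorem, $\|\rho-\sigma\|$ is at most the supremum of $|f(\rho)-f(\sigma)|$ over all effects. With $m=\inf\varphi>0$, condition (A) gives
\[
F(\rho)+F(\sigma)-2F\Big(\frac{\rho+\sigma}2\Big)\ge\frac m4\|\rho-\sigma\|^2 .
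\]
This proves strict convexity. Since the left side is continuous and vanishes for $\rho=\sigma$, it also shows that $K$ is compact for the norm. Then so is the unit ball $K-K$, and the dimension is finite by Riesz's theorem.

Both $F\circ\gamma$ and $h-F\circ\gamma$ are convex, and their sum is differentiable on $(0,1)$. Hence $F$ is differentiable along every line through a point of $K^\circ$. For a convex function this implies differentiability.
\end{proof}

\section{Diameters}

We do not yet know that $F$ has a Hessian everywhere. The next proposition provides a substitute and computes it in the direction of a diameter.

\begin{proposition}\label{prop:metric}
For each $\sigma\in K^\circ$ there is a scalar product $g_\sigma$ on $V_0$ with the following property. Whenever $\sigma=ta+(1-t)b$ for a diameter $[a,b]$ with effect $f$,
\begin{equation}\label{gradient}
g_\sigma(a-b,v)=\varphi(t)f(v),\qquad v\in V_0 .
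\end{equation}
In particular, a diameter that meets $K^\circ$ has only one effect.
\end{proposition}

\begin{proof}
By Alexandrov's theorem (see \citet[Section 6.4]{EG92}), there are points $\sigma_n\to\sigma$ at which $F$ has a second order Taylor expansion, with Hessians $g_n\ge0$. Since $\sigma$ is interior, we can write $\sigma_n=(1-\varepsilon_n)\sigma+\varepsilon_n\tau_n$ with $\tau_n\in K$ and $\varepsilon_n\to0$.

Suppose that $\sigma=ta+(1-t)b$ for some $a,b\in K$ and $0<t<1$. Condition (B), applied to $s\mapsto(1-\varepsilon_n)(sa+(1-s)b)+\varepsilon_n\tau_n$, gives
\[
(1-\varepsilon_n)^2g_n(a-b,a-b)\le\varphi(t).
\]
Letting $a-b$ run through a basis of $V_0$, we see that the $g_n$ are bounded. Let $g_\sigma$ be a limit point. Then $g_\sigma(a-b,a-b)\le\varphi(t)$ for every such $a,b,t$, while (A) gives
\[
g_\sigma(v,v)\ge\varphi(f(\sigma))f(v)^2
\]
for every nonconstant effect. The last inequality shows that $g_\sigma$ is positive definite.

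If $[a,b]$ is a diameter with effect $f$, then $f(\sigma)=t$ and $f(a-b)=1$. The form $g_\sigma-\varphi(t)f\otimes f$ is positive semidefinite and vanishes on the pair $(a-b,a-b)$, so $a-b$ lies in its kernel. This is \eqref{gradient}. Together with $f(a)=1$, it determines $f$.
\end{proof}

We now produce a diameter through each interior point. Let $E$ be the compact set of effects whose maximum on $K$ is $1$, and define
\[
\lambda(\sigma)=\min_{f\in E}f(\sigma),\qquad \sigma\in K .
\]
This function is continuous, positive on $K^\circ$ and zero on $\partial K$. It is at most $1/2$, since $E$ contains both $f$ and $1-f$ when $f$ has range $[0,1]$. Its maximum encodes Minkowski's measure of asymmetry, which was related to the information capacity of a state space by \citet{MatsumotoKimura18}. Let us also put
\[
\kappa(t)=-h(t)-(1-t)h'(t).
\]
This is the divergence between $1$ and $t$ defined by $h$. It is strictly decreasing, because $\kappa'(t)=-(1-t)\varphi(t)$.

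\begin{proposition}\label{prop:extremal}
Let $\sigma\in K^\circ$.
\begin{enumerate}
\item[(a)] If $\sigma=t\rho+(1-t)b$ with $\rho,b\in K$ and $0<t<1$, then $D(\rho,\sigma)\le\kappa(t)$.
\item[(b)] $\sigma-\lambda(\sigma)\rho\in V_+$ for every $\rho\in K$.
\item[(c)] $\sigma=\lambda(\sigma)a+(1-\lambda(\sigma))b$ for some diameter $[a,b]$ with $a$ pure.
\item[(d)] $\max_{\rho\in K}D(\rho,\sigma)=\kappa(\lambda(\sigma))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the convex function in (B), with $\gamma(s)=s\rho+(1-s)b$, lies above its tangent at $t$. Evaluate this inequality at $s=1$.

For (b), each $f\in E$ satisfies $f(\sigma)\ge\lambda(\sigma)f(\rho)$, and $E$ generates the dual cone of $V_+$.

For (c), choose $f\in E$ with $f(\sigma)=\lambda(\sigma)$ and a pure state $a$ with $f(a)=1$. The point $b$ defined by the formula in (c) lies in $K$ by (b), and $f(b)=0$.

Parts (a) and (b) give the inequality $\le$ in (d). For $f$ and $a$ as just chosen, the convex function in (A) lies above its tangent at $\sigma$. Evaluating at $a$ gives $D(a,\sigma)\ge\kappa(\lambda(\sigma))$.
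\end{proof}

\section{The Uniform State}

Let $u\in K^\circ$ be a point where $\lambda(\cdot)$ is maximal, and write
\[
\lambda=\lambda(u),\qquad N=1/\lambda\ge2,\qquad \one=Nu .
\]
At this stage $N$ is only a real number. Condition (P2) has the following strong consequence.

\begin{proposition}\label{prop:centre}
There is a scalar product on $V$ such that $\ip{\one}{x}=\tr x$ and, for every pure state $c$,
\begin{equation}\label{atoms}
\ip cc=1,\qquad \ip{c}{\cdot}\ \text{is an effect},\qquad \one-c\in V_+ .
\end{equation}
\end{proposition}

\begin{proof}
We first show that $u$ minimizes $F$. For a linear functional $\xi$ on $V$ let
\[
M(\xi)=\max_K(\xi-F)-\min_K\xi ,
\]
which is a convex function of $\xi$. Suppose that $\xi$ extends $dF_\sigma$ for some $\sigma\in K^\circ$. Then the maximum is attained at $\sigma$, and by (P2) we have $D(c,\sigma)=\xi(\sigma)-F(\sigma)-\xi(c)$ for pure $c$. Since $D(\cdot,\sigma)$ is convex, Proposition \ref{prop:extremal}(d) gives
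\begin{equation}\label{M}
M(\xi)=\kappa(\lambda(\sigma)).
\end{equation}

Now let $\xi$ extend $dF_u$. By strict convexity, the maximizer $\sigma_s$ of $(1-s)\xi-F$ tends to $u$ as $s\downarrow0$, so it is interior for small $s$. By \eqref{M} and the choice of $u$,
\[
M(\xi)\le M((1-s)\xi)\le(1-s)M(\xi)+sM(0),
\]
whence $M(\xi)\le M(0)$. On the other hand, if $u_0$ minimizes $F$, then
\[
M(\xi)\ge\xi(u_0)-F(u_0)-\min_K\xi\ge-F(u_0)=M(0).
\]
Equality must hold throughout. Thus $u_0$ maximizes $\xi-F$, so $u_0=u$ and $dF_u=0$.

It follows that $D(c,u)=-F(u)$ is the same for all pure states $c$, and it therefore equals $\kappa(\lambda)$. By Proposition \ref{prop:extremal}(b), we can write $u=\lambda c+(1-\lambda)b$ with $b\in K$. If $b$ were interior, $u$ would have a similar decomposition with a larger weight on $c$, contradicting Proposition \ref{prop:extremal}(a). So $b\in\partial K$, and some $f_c\in E$ vanishes at $b$. From $\lambda\le f_c(u)=\lambda f_c(c)$ we get $f_c(c)=1$. Hence $[c,b]$ is a diameter through $u$, with effect $f_c$.

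For $x\in V$ put $x_0=x-(\tr x)u\in V_0$, and define
\[
\ip xy=\lambda\,\tr x\,\tr y+\frac{g_u(x_0,y_0)}{(1-\lambda)\varphi(\lambda)} .
\]
Then $\ip\one y=\tr y$. Since $c_0=(1-\lambda)(c-b)$, equation \eqref{gradient} gives
\[
\ip cy=\lambda\tr y+f_c(y_0)=f_c(y).
\]
Finally, $\one-c=(N-1)b\in V_+$.
\end{proof}

We write $|\cdot|$ for the corresponding norm, so that $|\one|^2=N$. The pure states are exactly the points of $K$ of norm one, and in particular they form a compact set.

\begin{definition}
A pure state $c$ is an {\em eigenstate} of $x\in V_+$, with {\em eigenvalue} $\ip cx$, if $x-\ip cx\,c\in V_+$.
\end{definition}

If $c$ is an eigenstate of $\sigma\in K^\circ$ with eigenvalue $t$, then $\sigma$ lies on a diameter with endpoint $c$, effect $\ip c\cdot$ and direction $v=(c-\sigma)/(1-t)$. Let $c'$ be another eigenstate, with eigenvalue $t'$ and direction $v'$, and put $k=\ip c{c'}$. Computing $g_\sigma(v,v')$ from \eqref{gradient} in the two possible ways, we find
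\begin{equation}\label{crossing}
(1-t)\varphi(t)(k-t)=(1-t')\varphi(t')(k-t').
\end{equation}
This relation determines $h$, except in one case. The exception parallels the special role of binary alphabets in \citet{Jiao14}.

\begin{proposition}\label{prop:shannon}
If $N=2$, then $K$ is a ball. If $N>2$, then $h$ is a positive multiple of $h_0$.
\end{proposition}

\begin{proof}
Let $N=2$. By \eqref{atoms}, the involution $x\mapsto\one-x$ maps $K$ onto itself, and $K$ is contained in the ball $B=\{x:\tr x=1,\ |x|\le1\}$. Let $f$ be an effect with range $[0,1]$, and let $c$ be pure with $f(c)=1$. By symmetry $f(\one-c)=0$. The diameter $[c,\one-c]$ passes through $u$ and has only one effect, so $f=\ip c\cdot$ and $f\le1$ on $B$. As $K$ is the intersection of the half--spaces $\{f\le1\}$, we conclude that $K=B$.

Let $N>2$ and fix a pure state $c$. The element $\one-c\in V_+$ is nonzero and orthogonal to $c$. By \eqref{atoms}, any pure state $c'$ occurring in a convex decomposition of it is orthogonal to $c$ as well. For $s,s'>0$, both $c$ and $c'$ are eigenstates of
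\[
\sigma=\frac{\one+sc+s'c'}{N+s+s'}\in K^\circ ,\qquad\text{with eigenvalues}\qquad (t,t')=\frac{(1+s,1+s')}{N+s+s'} .
\]
Since $\lambda<1/2$, these pairs fill the open triangle with vertices $(\lambda,\lambda)$, $(1,0)$ and $(0,1)$. On this triangle \eqref{crossing}, with $k=0$, reads
\[
t(1-t)\varphi(t)=t'(1-t')\varphi(t').
\]
Thus $t(1-t)\varphi(t)$ is locally constant on $(0,1)$, hence constant. Integrating twice gives the result.
\end{proof}

A ball is the state space of a Jordan algebra. To prove that (i) or (ii) implies (iii), with the stated uniqueness, we may therefore rescale $F$ and {\em assume from now on that $h=h_0$}. Then $\varphi(t)=1/(t(1-t))$, and \eqref{crossing} becomes $k/t=k/t'$. By homogeneity, for $x$ in the interior of $V_+$,
\begin{equation}\label{orth}
\text{eigenstates of $x$ with different eigenvalues are orthogonal.}
\end{equation}

\section{Spectral Decompositions}

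The logarithmic singularity of $h_0$ allows us to identify the effects of the diameters found in Proposition \ref{prop:extremal}.

\begin{proposition}\label{prop:selfdual}
An element $x\in V$ belongs to $V_+$ if and only if $\ip cx\ge0$ for all pure states $c$.
\end{proposition}

\begin{proof}
Fix a pure state $c$. We claim that every effect $f$ with $f(c)=1$ satisfies $f\ge\ip c\cdot$ on $K$. Define
\[
\mu(\tau)=\liminf_{\varepsilon\downarrow0}\frac{F((1-\varepsilon)c+\varepsilon\tau)}{\varepsilon\log\varepsilon},\qquad \tau\in K .
\]
The quotients are nonnegative and concave in $\tau$, and hence so is $\mu$. The convex function $F-h_0\circ f$ vanishes at $c$, so
\[
F((1-\varepsilon)c+\varepsilon\tau)\le h_0\big(\varepsilon(1-f(\tau))\big)+O(\varepsilon)=(1-f(\tau))\,\varepsilon\log\varepsilon+O(\varepsilon).
\]
Therefore $\mu\ge1-f$, and in particular $\mu\ge1-\ip c\cdot$. On the diameter from $c$ through $u$, formula \eqref{chain} gives $\mu(u)=1-\lambda=1-\ip cu$. So the nonnegative concave function $\mu-1+\ip c\cdot$ vanishes at an interior point, and hence on all of $K$. Thus $1-\ip c\cdot=\mu\ge1-f$, as claimed.

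Now let $\sigma\in K^\circ$, and let $[a,b]$ be the diameter of Proposition \ref{prop:extremal}(c), with effect $f$. The claim gives $0\le\ip ab\le f(b)=0$, so $\ip a\sigma=\lambda(\sigma)$. Since $\ip c\cdot\in E$ for every pure $c$, it follows that
\[
\lambda(\sigma)=\min_{c\ \rm pure}\ip c\sigma .
\]
By continuity this holds on $K$. Hence every boundary point of $V_+$ is orthogonal to some pure state.

Suppose that $\ip cx\ge0$ for all pure $c$ but $x\notin V_+$. Then $y=(1-s)\one+sx$ is a boundary point of $V_+$ for some $s\in(0,1)$. But $\ip cy\ge1-s>0$ for all pure $c$, a contradiction. The converse is contained in \eqref{atoms}.
\end{proof}

Call a set of mutually orthogonal pure states with sum $\one$ a {\em frame}.

\begin{proposition}\label{prop:spectral}
The number $N$ is an integer, and every $x\in V$ can be written as $x=\sum_{i=1}^Nt_ic_i$ for some frame $c_1,\dots,c_N$ and real numbers $t_i$.
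\end{proposition}

\begin{proof}
After adding a multiple of $\one$, we may assume that $x$ is interior to $V_+$. Observe that if $y$ is interior and $m=\min_c\ip cy$, then $y-m\one\in V_+$ by Proposition \ref{prop:selfdual}. Since $\one-c\in V_+$, every minimizer $c$ is an eigenstate of $y$.

Fix a large number $L$. We construct orthogonal pure states $c_1,c_2,\dots$, with $t_i=\ip{c_i}x<L$, such that $c_1,\dots,c_k$ are eigenstates with eigenvalue $L$ of
\[
x_k=x+\sum_{i\le k}(L-t_i)c_i .
\]
Start with $x_0=x$. If $\min_c\ip c{x_k}<L$, let $c_{k+1}$ be a minimizer. It is an eigenstate of $x_k$, and by \eqref{orth} it is orthogonal to $c_1,\dots,c_k$. Its eigenvalue is therefore $t_{k+1}=\ip{c_{k+1}}x<L$. Adding $(L-t_{k+1})c_{k+1}$ to $x_k$ raises this eigenvalue to $L$, and leaves $c_1,\dots,c_k$ eigenstates with eigenvalue $L$. This completes the inductive step.

The $c_i$ are orthonormal and $\ip{c_i}\one=1$, so
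\begin{equation}\label{bessel}
\Big|\one-\sum_{i\le k}c_i\Big|^2=N-k .
\end{equation}
The construction therefore stops at some $k\le N$, and then $x_k-L\one\in V_+$ by Proposition \ref{prop:selfdual}. Taking traces and using $t_i\ge0$ gives $N-k\le(\tr x)/L$. Choose $L$ so that $(\tr x)/L$ is smaller than the distance from $N$ to the largest integer strictly below $N$. Then $k=N$, and by \eqref{bessel} the $c_i$ form a frame.

Finally, $x-\sum t_ic_i=x_N-L\one$ belongs to $V_+$. Its trace is $\ip x{\one-\sum c_i}=0$, so it vanishes.
\end{proof}

Extend $F$ continuously to $V_+$ by
\[
F(x)=(\tr x)F\Big(\frac x{\tr x}\Big)+\eta(\tr x),\qquad F(0)=0 .
\]
If $x=\sum t_ic_i\in V_+$, then $t_i=\ip{c_i}x\ge0$. The segment from $c_1$ to any mixture of the remaining $c_i$ is a diameter. Hence \eqref{chain} and induction on the number of nonzero terms give
\begin{equation}\label{entropy}
F(x)=\sum_i\eta(t_i).
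\end{equation}

\section{The Jordan Product}

For $y=\sum t_ic_i\in V$, formula \eqref{entropy} gives the expansion
\begin{equation}\label{taylor}
F(\one+sy)=s\tr y+\frac{s^2}2|y|^2-\frac{s^3}6P(y)+O(s^4|y|^4),\qquad P(y)=\sum_it_i^3 ,
\end{equation}
uniformly for $|s||y|\le1/2$. It shows that $P$ does not depend on the chosen frame. It also shows that $P$ is continuous, being a locally uniform limit of continuous functions. Clearly $P$ is homogeneous of degree three. Since $F$ is not known to be smooth, the following requires proof.

\begin{proposition}\label{prop:cubic}
The function $P$ is a cubic form on $V$.
\end{proposition}

\begin{proof}
Let $x$ be interior to $V_+$ and let $c$ be pure. Put $\alpha=\ip cx$, and let $\beta>0$ be such that $x-\beta c\in V_+$. We claim that, in the sense of distributions,
\begin{equation}\label{sandwich}
\frac1{\alpha+r}\le\frac{d^2}{dr^2}F(x+rc)\le\frac1{\beta+r},\qquad r>-\beta .
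\end{equation}
The positively homogeneous extension of a convex function from the base of a cone is convex. Applied to (A) with $f=\ip c\cdot$, this shows that
\[
z\mapsto F(z)-\eta(\ip cz)-\eta(\tr z-\ip cz)
\]
is convex on $V_+$. The last term is constant along $z=x+rc$, which gives the lower bound. Applied to (B) for the segment from $c$ to $b=(x-\beta c)/\tr(x-\beta c)$, it shows that
\[
(p,q)\mapsto\eta(p)+\eta(q)-F(pc+qb)
\]
is convex for $p,q\ge0$. Taking $p=\beta+r$ and $q=\tr(x-\beta c)$ gives the upper bound.

Now let $x=\one+sy$, where $s>0$ and $A=s|y|\le1/4$. Then $\alpha=1+s\ip cy\ge3/4$, and we can take $\beta=\alpha-2A^2$. To see this, let $c'$ be pure and put $k=\ip c{c'}\ge0$ and $\delta=|c-c'|$, so that $\delta^2=2(1-k)$. Then
\[
\ip{c'}{x-\beta c}=(1-k)\alpha+s\ip{c'-c}y+2kA^2\ge\frac{\delta^2}4-A\delta+2kA^2 .
\]
If $k\ge1/2$, the right side is at least $(\delta/2-A)^2$. If $k<1/2$, then $\delta>1\ge4A$, and it is again nonnegative. So $x-\beta c\in V_+$ by Proposition \ref{prop:selfdual}.

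For fixed $y$ and $c$, consider
\[
G_s(r)=\frac1{s^3}\Big[F(\one+s(y+rc))-s\tr(y+rc)-\frac{s^2}2|y+rc|^2\Big].
\]
By \eqref{taylor}, $G_s(r)\to-P(y+rc)/6$ locally uniformly as $s\downarrow0$. By \eqref{sandwich},
\[
\frac1s\Big(\frac1{\alpha+sr}-1\Big)\le G_s''(r)\le\frac1s\Big(\frac1{\beta+sr}-1\Big),
\]
and both bounds tend locally uniformly to $-(\ip cy+r)$. Hence $r\mapsto P(y+rc)$ is a polynomial of degree three.

The pure states contain a basis of $V$. In the corresponding coordinates, $P$ is a polynomial of degree at most three in each variable separately. By Lagrange interpolation it is a polynomial, and by homogeneity it is a cubic form.
\end{proof}

Let $C$ be the symmetric trilinear form with $C(y,y,y)=P(y)$, and define a commutative bilinear product on $V$ by
\[
\ip{x\circ y}z=C(x,y,z).
\]
The operators $L_xy=x\circ y$ are symmetric, and the gradient of $P$ at $x$ is $3\,x\circ x$.

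\begin{proposition}\label{prop:jordan}
With this product $V$ is a Euclidean Jordan algebra, $K$ is its state space, and $F=-S_{\rm vN}$ on $K$.
\end{proposition}

\begin{proof}
Fix a frame $(c_i)$. For any other frame $(c_j')$, the matrix $\ip{c_i}{c_j'}$ is doubly stochastic by \eqref{atoms}. Since $t^3$ is convex for $t\ge0$, it follows that
\[
P(x)\ge\sum_i\ip{c_i}x^3,\qquad x\in V_+ .
\]
Equality holds at the interior points $x=\sum t_ic_i$ with all $t_i>0$. The gradients of the two sides agree there, so $x\circ x=\sum t_i^2c_i$. Comparing coefficients in the $t_i$ gives
\[
c_i\circ c_j=\delta_{ij}c_i .
\]
By Proposition \ref{prop:spectral}, $\one$ is a unit, each element lies in an associative subalgebra, and $V_+$ is the set of squares.

The Jordan identity now follows, as it does in \citet{JvNW34} for formally real power--associative algebras. Here is a direct argument. The derivative of the polynomial $Q(x)=\ip{x^2}{x^2\circ x}$ in the direction $y$ is
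\[
2\ip{x\circ y}{x^3}+\ip{x^2}{2(x\circ y)\circ x+x^2\circ y}=5\ip y{x^2\circ x^2}.
\]
Thus $x\mapsto x^2\circ x^2$ is a gradient, and its derivative $4L_{x^2}L_x$ is a symmetric operator. Since $L_x$ and $L_{x^2}$ are symmetric, they commute, which is the Jordan identity.

Each pure state is an idempotent spanning an extreme ray of the cone of squares, so it is a primitive idempotent. The pure states span $V$, and therefore $\tr$ is the trace of the algebra. The last assertion is \eqref{entropy}.
\end{proof}

This proves that each of (i) and (ii) implies (iii), together with the uniqueness statements of the theorem.

\section{Monotonicity in Jordan Algebras}

It remains to show that (iii) implies (i) and (ii). For complex matrices, monotonicity of the relative entropy under positive maps is due to \citet{MHR17}. \citet{Frenkel23} gave another proof through an integral formula, whose version for the metric appears in \citet{HT24}. We adapt that idea so as to include all Euclidean Jordan algebras.

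\begin{proposition}\label{prop:converse}
Let $K$ and $K'$ be state spaces of Euclidean Jordan algebras, and let $F$ and $F'$ be their negative von Neumann entropies. Then $F-F'\circ T$ is convex for every Markov morphism $T:K\to K'$.
\end{proposition}

\begin{proof}
Let $\sigma\in K^\circ$ and $v\in V_0$. Differentiating the identity
\[
\log\sigma=\int_0^\infty\big[(1+t)^{-1}\one-(\sigma+t\one)^{-1}\big]dt
\]
shows that the Hessian of $F$ is
\[
g_\sigma(v,v)=\int_0^\infty|w_t|^2dt,\qquad w_t=U_{(\sigma+t\one)^{-1/2}}\,v .
\]
Let $n(w)$ be the number of positive eigenvalues of $w$, and let $w_+$ be its positive part. If $a$ is in the open cone and $w$ is invertible, then $n(U_aw)=n(w)$, because $U_aw$ stays invertible while $a$ moves along the segment to $\one$. Hence, for almost all $s,t>0$,
\[
n(w_t-s\one)=n(v-s\sigma-st\one).
\]
The sum of the squares of the positive eigenvalues of $w_t$ is $\int_0^\infty2s\,n(w_t-s\one)\,ds$, while
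\[
\int_0^\infty n(v-s\sigma-st\one)\,dt=\frac1s\tr(v-s\sigma)_+ .
\]
Treating the negative eigenvalues in the same way, we obtain
\begin{equation}\label{frenkel}
g_\sigma(v,v)=2\int_0^\infty\big[\tr(v-s\sigma)_++\tr(-v-s\sigma)_+\big]ds .
\end{equation}

By self--duality, $\tr w_+$ is the maximum of $f(w)$ over all effects $f$. The composition of an effect with $T$ is an effect, so $\tr(Tw)_+\le\tr w_+$. If $T$ maps $K^\circ$ into the interior of $K'$, then \eqref{frenkel} shows that $F-F'\circ T$ has a nonnegative Hessian on $K^\circ$. The general case follows by mixing $T$ with a constant interior state and using the continuity of $F$ and $F'$.
\end{proof}

The von Neumann entropy vanishes exactly on the pure states, and the bit is the state space of $\mathbb R^2$. Proposition \ref{prop:converse} therefore gives (i) and (ii), and the proof of the theorem is complete.

\section{Further developments}

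The theorem leaves two questions open. The first concerns continuity. By Proposition \ref{prop:finite}, no infinite--dimensional compact state space carries a continuous monotone potential. A nonparametric theory must therefore give up continuity or compactness, as happens for the relative entropy in the setting of \citet{PistoneSempi95} and \citet{Grasselli10}. Our argument does not cover that setting. It is natural to ask whether allowing infinite values, with a suitable replacement for (P2), leads to the normal state spaces of JBW--algebras. These include both the densities on a measure space and the normal states of a von Neumann algebra.

The second concerns pure states. Remark \ref{rem:width} shows that (P2) cannot be removed from (i), but the example there induces a quadratic function $h$ on the bit. We do not know whether the requirement that $S$ vanish on pure states can be removed from (ii), where $h$ is fixed by the Shannon entropy. If it can, then Jordan algebras are characterized by the existence of a dually flat metric compatible with the Fisher metric of a single bit.

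\end{document}
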